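# Equal-mass radii and the minimum interference of connected networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Thacker study random geometric graphs in which each transmission ball has a prescribed probability mass. We use this idea to minimize the maximum interference of a connected network. For $n$ uniform random points in a cube, the optimum is $\Theta((\log n)^{1/4})$. This settles a problem of Devroye and Morin, and the result holds for every doubling distribution with compact connected support. We also determine the worst-case optimum in every fixed dimension, as a function of the number of points and their spread. Finally, we give a logarithmic-factor approximation algorithm, where previous factors were polynomial.

## 1. The problem and the results

Fix $d\ge1$ and a norm on $\mathbb R^d$. Balls $B(x,r)$ are closed, and $\log$ has base 2. Let $G$ be a graph on a set $V\subset\mathbb R^d$ of $n$ points. Let $r_G(x)$ be the length of the longest edge at $x$, or $0$ if $x$ is isolated. Define
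$$I(p,G)=\#\{x\in V:p\in B(x,r_G(x))\},\qquad I(G)=\max_{p\in V}I(p,G),$$
and let $I(V)$ be the minimum of $I(G)$ over connected graphs $G$ on $V$. This is the receiver interference of von Rickenbach, Schmid, Wattenhofer and Zollinger [15].

The *spread* of $V$ is the ratio of its largest and smallest interpoint distances. We write $\Delta=\max_{p\in V}|V\cap B(p,R_*)|\le n$, where $R_*$ is the longest edge length in a minimum spanning tree (MST).

### Previous results

To my knowledge, the best previous bounds are the following.

* **Random points.** For uniform points in $[0,1]^d$, Devroye and Morin [4] proved that $I(V)=\Omega((\log n)^{1/4})$ with high probability. Their upper bound is $O((\log n)^{1/3})$, with an extra factor $\sqrt{\log\log n}$ for $d\ge3$. They posed the problem of closing the gap.
* **Worst case.** Some sets have $I(V)=\Omega(\sqrt n)$ [15]. Halldórsson and Tokuyama [8] proved $O(\sqrt\Delta)$ for $d=2$ and $O(\sqrt{\Delta\log\Delta})$ for $d\ge3$.
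* **Bounded spread.** If the spread is at most $2^L$, then $I(\mathrm{MST})=O(L)$ [8, 4]. A conjecture of Halldórsson and Tokuyama, recorded in [4], would give $I(V)=O(\sqrt L)$. Devroye and Morin conjectured the stronger bound $I(V)=O(\sqrt{I(\mathrm{MST})})$.
* **Approximation.** Computing $I(V)$ is NP-hard in the plane [3]. The known approximation factors are $O(\Delta^{1/4})$ on the line [15] and $O(\sqrt\Delta)$ in the plane [8]. Another algorithm achieves interference $O(I(V)^2\log^2n)$; see [1]. Korman [12] calls an $o(\sqrt\Delta)$-approximation "one of the most important open problems in this field".

### New results

**Theorem 1.** Let $\mu$ be a probability measure on $\mathbb R^d$ whose support $S$ is compact, connected and not a single point. Suppose that $\mu$ is doubling: for some $A\ge2$,
$$\mu(B(x,2r))\le A\,\mu(B(x,r))\qquad(x\in S,\ r>0).$$
Let $V$ consist of $n$ independent samples from $\mu$. With probability $1-O(n^{-2})$,
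$$c(\log n)^{1/4}\le I(V)\le C(\log n)^{1/4},$$
where $c,C>0$ depend only on $d$ and $A$.

The uniform distribution on a cube satisfies the hypothesis with $A=2^d$, so this settles the Devroye–Morin problem. Densities that vanish polynomially, such as products of beta densities, are also covered.

**Theorem 2.** In every fixed dimension, $I(V)=O(\sqrt\Delta)$. In particular, the worst case over $n$-point sets is $\Theta(\sqrt n)$.

**Theorem 3.** Let $n\ge2$ and $\log n\le L\le n$. The maximum of $I(V)$ over sets of at most $n$ points in $\mathbb R^d$ with spread at most $2^L$ is
$$\Theta\left(\sqrt{\frac{L\log n}{\log(2L/\log n)}}\right).$$

At $L=\log n$ this is $\Theta(L)$, so both conjectures above are false. The conjectured bound $O(\sqrt L)$ does hold when $n\le L^{O(1)}$, which is the case Theorem 1 needs.

**Theorem 4.** Given the pairwise distances of $n\ge 2$ points, a deterministic polynomial-time algorithm finds a connected graph with interference at most $5I(V)\log n$. This holds for arbitrary nonnegative distance functions, even asymmetric ones. In $\mathbb R^d$, the factor can be improved to $O(\log\Delta)$.

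This answers Korman's question. For arbitrary distance functions, Bilò and Proietti [2] showed that no factor $o(\log n)$ is achievable unless NP has slightly superpolynomial-time algorithms. In that setting Theorem 4 is therefore optimal up to a constant. We do not decide whether a constant factor is achievable in the plane.

### The method

Iyer and Thacker [9] give a node at $x$ the radius for which its ball has mass $c\ln n/n$. Occupancy probabilities then do not depend on location. We use this rule with three measures: the counting measure of the nodes not yet attached (§3), the sampling distribution (§5), and a measure recording the interference incurred so far (§6). In §4, ratios of ball masses decide which locations to shield from interference.

## 2. Preliminaries

Constants depend only on $d$, and in §5 also on $A$. The letter $C$ denotes such a constant and may change from line to line. The *balls of an edge* $xy$ are $B(x,\|x-y\|)$ and $B(y,\|x-y\|)$. From the definitions,
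$$I(p,G\cup G')\le I(p,G)+I(p,G'),\qquad \deg_G(x)+1\le I(G).$$

**Packing.** By comparing volumes, a ball of radius $at$ contains at most $(2a+1)^d$ points with pairwise distances at least $t$.

**Cones.** Partition the unit sphere into $\gamma\le9^d$ sets of diameter at most $1/2$. For each $z$, this partitions $\mathbb R^d\setminus\{z\}$ into $\gamma$ *cones at $z$*. If $x,y$ lie in the same cone at $z$ and $\|y-z\|\le\|x-z\|$, then
$$\|x-y\|\le\|x-z\|-\tfrac12\|y-z\|.\tag{1}$$
Indeed, write $x-z=au$ and $y-z=bv$ with unit vectors $u,v$. Then $x-y=(a-b)u+b(u-v)$.

Among balls that contain $p$ and have centres in one cone at $p$, all contain the centre nearest to $p$, by (1). Thus $I(p,G)\le\gamma I(G)$ for every $p\in\mathbb R^d$. Measuring interference throughout space, as in [8, 12], changes only constants.

**Farthest-point order** [7]. Start at any point of $V$ and repeatedly append a point farthest from those already chosen. Let $\pi(x)$ be a nearest predecessor of $x$, and put $\delta(x)=\|x-\pi(x)\|$. Put $\delta=\infty$ for the first point. Then $\delta$ is nonincreasing. For each $t>0$, the set $\{\delta>t\}$ has pairwise distances greater than $t$, and every point of $V$ is within distance $t$ of it.

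**Lemma 5.** Let $k\ge1$ be an integer. Suppose some points $x$ with $2^{-k}R<\delta(x)\le R$ each choose one incident edge of length at most $4\delta(x)$. Then every $p\in\mathbb R^d$ lies in at most $Ck$ balls of these edges.

*Proof.* Both balls of the edge chosen by $x$ lie in $B(x,8\delta(x))$. Consider one of the $k$ dyadic ranges $t<\delta(x)\le2t$. The relevant points $x$ lie in $B(p,16t)$ and are more than $t$ apart. Apply packing. ∎

## 3. The square-root bound

**Proposition 6.** Every $n$-point set in $\mathbb R^d$ has a connected graph $G$ with $I(p,G)\le7(\gamma+1)\sqrt n$ for all $p\in\mathbb R^d$.

We use hubs, as in [15, 8], and Stone's cone argument [16]. The repeated halving is analogous to an iteration in [10].

*Proof.* Let $U$ be the set of points not yet removed, initially $V$. Put $m=|U|$ and $k=\lceil\sqrt m\rceil$. For $x\in U$, let $B_x$ be the smallest ball centred at $x$ that contains at least $k$ points of $U$. Its interior contains at most $k-1$ points of $U$.

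Every $p$ lies in at most $\gamma k$ of these balls. To see this, consider the centres in one cone at $p$ whose balls contain $p$, and let $x$ be one farthest from $p$. By (1), they all lie in the interior of $B_x$. Allowing also for a centre at $p$, the total is at most $\gamma(k-1)+1$.

Sample $k$ points of $U$ independently and uniformly. Each $B_x$ is missed with probability at most $(1-k/m)^k\le1/e$. Hence some set $H\subset U$ of at most $k$ points meets at least half of the balls. Declare the points of $H$ to be hubs. Join each $x\in U\setminus H$ whose ball meets $H$ to one point of $H\cap B_x$. Remove these points and $H$ from $U$, and repeat. At the end, connect all hubs by any tree.

A non-hub $x$ has exactly one edge, so its final ball lies in the ball $B_x$ from the round in which it was removed. The points removed in one round thus contribute at most $(\gamma+1)k\le2(\gamma+1)\sqrt m$ at any location. Since $m$ at least halves in each round, summing gives the bound. ∎

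## 4. Sets of bounded spread

**Proposition 7.** Suppose $V$ has $n$ points and spread at most $2^L$. For every integer $k\ge5$, there is a connected graph $G$ on $V$ with
$$I(p,G)\le C\left(\frac Lk+k+\frac{k\ln n}{\ln k}\right)\qquad(p\in\mathbb R^d).$$

We group the dyadic scales into bands of $k$. Lemma 5 allows a cost of $O(k)$ per band. We reduce this cost at locations whose surrounding mass changes little across the band. The logarithms of the mass ratios then telescope, as in [5].

*Proof.* Scale $V$ to have diameter 1. Put $R_i=2^{-ik}$ and
$$W_i=\{x:R_{i+1}<\delta(x)\le R_i\},\qquad M_i(p)=|V\cap B(p,32R_i)|.$$
The bands $W_0,\dots,W_{\lfloor L/k\rfloor}$ contain every point except the first.

**Construction for one band.** Fix $i$ and write
$$W=W_i,\quad R=R_i,\quad \sigma=32R_{i+1}\le R,\quad M=M_i,\quad m=M_{i+1},\quad t=k^{1/4}.$$
Call $p\in\mathbb R^d$ *heavy* if $m(p)\ge1$ and $M(p)\le t\,m(p)$. Let $Z$ be a maximal set of heavy points with pairwise distances greater than $2\sigma$. It is finite, because the balls $B(z,\sigma)$ are disjoint and each meets $V$. Every heavy point is within $2\sigma$ of $Z$.

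For each $z\in Z$, declare the following points to be hubs:

* all points of $W\cap B(z,4\sigma)$;
* in each cone at $z$, a point nearest to $z$ among those $y\in W$ with $4\sigma<\|y-z\|\le4R$, if there are any.

Points of $W$ are more than $\sigma/32$ apart. Thus each $z$ creates at most $C$ hubs, all within $4R$ of $z$.

Write $\phi(x)=\operatorname{dist}(x,Z)$, which is infinite if $Z$ is empty. Every non-hub $x\in W$ has $\phi(x)>4\sigma$. Each $x\in W$ chooses one edge:

1. If $x$ is a hub, join it to a point of $\{\delta>R\}$ within distance $R$.
2. If $x$ is not a hub and $\phi(x)\ge4\delta(x)$, join it to $\pi(x)$.
3. Otherwise, let $z\in Z$ be nearest to $x$. Then $4\sigma<\|x-z\|<4R$. Join $x$ to the hub $y$ chosen in its cone at $z$.

In case 3, inequality (1) gives
$$\|x-y\|<\phi(x)-2\sigma<4\delta(x).\tag{2}$$

Let $G_i$ consist of these edges and their endpoints. All its edges have length at most $4R$. Every $x\in W$ is connected to an earlier point of the order, directly or through a hub. Hence $G=\bigcup_iG_i$ is connected.

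**Counting nearby hubs.** Let $h(p)=|Z\cap B(p,8R)|$. At most $Ch(p)$ hubs lie within $4R$ of $p$. We claim that
$$h(p)\le t\quad\text{for all }p,\tag{3}$$
$$h(p)\le C+t^2\ln\frac{M(p)}{m(p)}\quad\text{for heavy }p.\tag{4}$$

For (3), assume $h(p)>0$ and choose $z_0\in Z\cap B(p,8R)$ minimizing $m$. The $h(p)$ disjoint balls $B(z,\sigma)$ lie in $B(z_0,32R)$. Therefore $h(p)m(z_0)\le M(z_0)\le t\,m(z_0)$.

For (4), at most $C$ points of $Z$ lie within $2\sigma$ of $p$. For every other $z\in Z\cap B(p,8R)$, the ball $B(z,\sigma)$ lies in $B(p,32R)\setminus B(p,\sigma)$. Also $B(p,\sigma)\subset B(z,32R)$, so $m(z)\ge M(z)/t\ge m(p)/t$. Put $q=M(p)/m(p)\in[1,t]$. The number of these other points $z$ is at most
$$t(q-1)\le tq\ln q\le t^2\ln q.$$

**Interference from one band.** If a ball of a type 1 edge contains $p$, then the hub that chose the edge is within $2R$ of $p$. These edges therefore contribute at most $Ch(p)$. Lemma 5 applies to the other edges. By (3),
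$$I(p,G_i)\le Ck\quad\text{for all }p.\tag{5}$$

Now let $p$ be heavy. Every non-hub $x\in W$ satisfies
$$\|x-p\|\ge\phi(x)-2\sigma>\phi(x)/2.$$
Both balls of a type 2 edge chosen by $x$ lie in $B(x,2\delta(x))\subset B(x,\phi(x)/2)$, so they miss $p$. By (2), the ball at the non-hub end of a type 3 edge also misses $p$. Only balls of type 1 edges and balls centred at hubs remain. Hence $I(p,G_i)\le Ch(p)$.

It follows that, whenever $M_{i+1}(p)\ge1$,
$$I(p,G_i)\le C\left(1+\frac{k}{\ln k}\ln\frac{M_i(p)}{M_{i+1}(p)}\right).\tag{6}$$
For heavy $p$, use (4) and $t^2=\sqrt k\le k/\ln k$. For other $p$, the logarithm of the ratio exceeds $\frac14\ln k$, so (5) suffices.

**Summation.** The bands with $M_{i+1}(p)\ge1$ form an initial segment. Over these bands, the logarithms in (6) sum to at most $\ln n$. At most one band has $M_i(p)>0=M_{i+1}(p)$, and it contributes at most $Ck$. Bands with $M_i(p)=0$ contribute nothing, since their edges have length at most $4R_i$. ∎

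For the lower bound we nest the exponential chains of [15]. A recursive example also underlies the logarithmic lower bound for directed networks in [6].

**Proposition 8.** For integers $k\ge16$ and $s\ge1$, there is a set $V_s\subset\mathbb R$ with $k^s$ points, spread at most $2^{(2k+2)s}$, and $I(V_s)\ge s\sqrt k/2$.

*Proof.* Put $\ell_s=4^{(k+1)s}$, $V_0=\{0\}$, and
$$V_s=\bigcup_{i=1}^k(4^i\ell_{s-1}+V_{s-1})\subset[0,\ell_s].$$
This is a set of $k^s$ integers, which gives the spread bound.

We prove the following by induction on $s\ge0$. Suppose a connected graph on the line contains a translate $T$ of $V_s$ among its vertices, and all other vertices are at distance at least $\ell_s$ from $T$. Then some point of $T$ lies in at least $s\sqrt k/2$ balls centred in $T$.

The case $s=0$ is trivial. For $s\ge1$, let $T_1,\dots,T_k$ be the blocks of $T$, from left to right. Call $T_i$ *outward* if it has an edge to a later block or to a vertex outside $T$. Such an edge has length at least $(4^i+1)\ell_{s-1}$, so its ball centred in $T_i$ covers $T_1$. Let $b$ be the number of outward blocks. The block $T_1$ is outward, and it is covered by at least $b-1$ balls centred in other blocks.

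A non-outward block has an edge to an earlier block, which is then outward. The ball at the right end of this edge covers every block strictly between the two. The non-outward blocks form at most $b$ runs of consecutive indices, so some run has length at least $k/b-1$. Its first block is covered by at least $k/b-2$ balls centred in other blocks.

Since $\max(b-1,k/b-2)\ge\sqrt k/2$, some block is entirely covered by at least $\sqrt k/2$ balls centred elsewhere in $T$. That block is at distance at least $\ell_{s-1}$ from all other vertices. Apply the induction hypothesis to it. ∎

*Proof of Theorem 3.* Put
$$\tau=\frac L{\log n},\qquad k=16+\lceil\tau\log(2\tau)\rceil,\qquad s_0=\frac{\log n}{\log(2\tau)}\ge\frac12.$$
Then $s_0\asymp\log n/\log k\asymp L/k$. The claimed order is $\sqrt{Ls_0}\asymp s_0\sqrt k\asymp L/\sqrt k$. Proposition 7 with parameter $\lceil\sqrt k\rceil$ gives the upper bound.

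For the lower bound, let $s=\lfloor\min\{\log n/\log k,\ L/(2k+2)\}\rfloor$. If $s\ge1$, then $s\asymp s_0$ and Proposition 8 applies. If $s=0$, then $s_0=O(1)$ and we need only $\Omega(\sqrt L)$. For $L\ge34$, use Proposition 8 with one level and $\lfloor L/2\rfloor-1$ blocks. For $L<34$ the bound is trivial. ∎

## 5. Random points: proof of Theorem 1

Assume $n$ is large, and put $\lambda=\ln n$ and $D=\operatorname{diam}S$.

### An equal-mass cover

Since $S$ is connected, for every $x\in S$ and $0\le r\le D/2$ there is a point of $S$ at distance exactly $r$ from $x$. For $0<r\le D/2$, choose $y\in S$ at distance $3r/4$ from $x$. The balls $B(x,r/4)$ and $B(y,r/4)$ are disjoint subsets of $B(x,r)$, and $B(x,r/4)\subset B(y,r)$. Doubling gives
$$\mu(B(x,r))\ge(1+A^{-2})\mu(B(x,r/4)).$$
Define $\alpha>0$ by $4^\alpha=1+A^{-2}$. Iterating,
$$\mu(B(x,\varepsilon r))\le2\varepsilon^\alpha\mu(B(x,r))\qquad(0<\varepsilon\le1).\tag{7}$$
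In particular, $\mu$ has no atoms.

For $0<u\le1/A$, define the Iyer–Thacker radius
$$\rho(x)=\min\{r:\mu(B(x,r))\ge u\}.$$
By inclusion of balls, $\rho$ is 1-Lipschitz on $\mathbb R^d$. For $x\in S$, doubling gives $0<\rho(x)\le D/2$ and $\mu(B(x,\rho(x)))\le Au$.

Choose a maximal set $Y\subset S$ for which the balls $P_y=B(y,\rho(y)/100)$ are disjoint. Put $Q_y=B(y,\rho(y)/40)$. We need three facts.

**(a)** We have $A^{-7}u\le\mu(P_y)\le\mu(Q_y)<u$. This follows from doubling and the definition of $\rho$. In particular, $|Y|\le A^7/u$.

**(b)** The balls $Q_y$ cover $S$, so $|Y|\ge1/u$. Indeed, for each $x\in S$, maximality gives $y\in Y$ with $\|x-y\|\le(\rho(x)+\rho(y))/100$. The Lipschitz property then gives $\|x-y\|\le2\rho(y)/99$.

**(c)** Each $p\in\mathbb R^d$ lies in at most $C$ of the balls $B(y,\rho(y)/2)$. Indeed, every such $y$ has $\frac23\rho(p)\le\rho(y)\le2\rho(p)$. These centres lie in $B(p,\rho(p))$ and are at least $\rho(p)/75$ apart, so packing applies.

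### Upper bound

Take $u=3A^7\lambda/n$, $L=\lceil\sqrt\lambda\rceil$ and $\varepsilon=2^{-L}$. With probability $1-O(n^{-2})$, both of the following hold:

* **(E1)** $1\le|V\cap Q_y|\le C\lambda$ for all $y\in Y$.
* **(E2)** $|V\cap B(x,\varepsilon\rho(x))|\le C\sqrt\lambda$ for all $x\in V$.

For (E1), a given $Q_y$ is empty with probability at most $\exp(-nA^{-7}u)=n^{-3}$. It contains at least $j=\lceil e^2nu\rceil$ points with probability at most $(enu/j)^j\le n^{-3}$. Take a union bound, using $|Y|\le n$.

For (E2), condition on one sample $x$ and put $j=\lceil10L/\alpha\rceil$. By (7), the probability that $B(x,\varepsilon\rho(x))$ contains at least $j$ other samples is at most
$$(2Anu\,2^{-\alpha L})^j\le2^{-\alpha Lj/2}\le2^{-5\lambda}\le n^{-3}.$$
Take a union bound over the samples.

Assume (E1) and (E2). Fix $y$, and let $N_y$ be a maximal subset of $V\cap Q_y$ with pairwise distances greater than $\varepsilon\rho(y)/2$. It has at most $C\lambda$ points and spread at most $2^L$. Proposition 7 with $k=\lceil\lambda^{1/4}\rceil$ connects it with interference at most
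$$C\left(\frac Lk+k+\frac{k\ln(C\lambda)}{\ln k}\right)=O(\lambda^{1/4})$$
at every location.

Assign each point of $V\cap Q_y$ to a nearest $w\in N_y$. The group assigned to $w$ lies in $B(w,\varepsilon\rho(y)/2)\subset B(w,\varepsilon\rho(w))$. By (E2) and Proposition 6, it can be connected with interference $O(\lambda^{1/4})$. The resulting balls lie in $B(w,3\varepsilon\rho(y)/2)$. By packing, at most $C$ groups affect any location.

We now have a connected graph on each $V\cap Q_y$, with interference $O(\lambda^{1/4})$ everywhere. Its balls lie in $B(y,3\rho(y)/40)$. By (c), the union of these graphs also has interference $O(\lambda^{1/4})$.

Finally, choose $v_y\in V\cap Q_y$ for each $y$. Join $v_y$ to $v_{y'}$ whenever $Q_y\cap Q_{y'}\ne\emptyset$, omitting loops. This connects the whole graph, because the $Q_y$ are finitely many closed sets that cover the connected set $S$, and each meets $S$.

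If $Q_y$ meets $Q_{y'}$, the Lipschitz property gives $\rho(y')\le2\rho(y)$. The new edge then has length at most $6\rho(y)/40$, so its ball at $v_y$ lies in $B(y,\rho(y)/2)$. By (c), these edges add only $O(1)$ interference.

### Lower bound

We adapt the "Zeno configurations" of [4]. Use the cover with $u=1/n$, so that $|Y|\ge n$. Put $k=\lfloor\sqrt{\lambda/(32\ln A)}\rfloor$.

Fix $y\in Y$ and write $s=\rho(y)/100$. For $1\le i\le k$, choose $z_i\in S$ with $\|z_i-y\|=10^{-i}s$. The balls $P_{y,i}=B(z_i,10^{-i-1}s)$ are disjoint subsets of $P_y$. Doubling the radius of $P_{y,i}$ a total of $4i+5$ times gives a ball containing $P_y$. Therefore
$$\mu(P_{y,i})\ge A^{-4i-12}/n\ge A^{-16k}/n.$$

Call $y$ *good* if each $P_{y,i}$ contains exactly one sample and $P_y$ contains no other sample. For a Poisson process of intensity $n\mu$, these events are independent. Each has probability
$$e^{-n\mu(P_y)}\prod_{i=1}^k n\mu(P_{y,i})\ge e^{-1}A^{-16k^2}\ge e^{-1}n^{-1/2}.$$
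The process has exactly $n$ points with probability $\Theta(n^{-1/2})$. Conditioning on this, our sample has a good $y$ with probability $1-O(\sqrt n\,e^{-\sqrt n/e})$.

Let $y$ be good, let $x_i$ be the sample in $P_{y,i}$, and let $G$ be any connected graph on $V$. Call $x_i$ *outward* if it has a neighbour outside $\{x_{i+1},\dots,x_k\}$. Such a neighbour is at distance at least $9\cdot10^{-i}s$ from $y$. Both $x_i$ and $x_k$ are within $1.1\cdot10^{-i}s$ of $y$. Hence the ball of every outward point contains $x_k$, and there are at most $I(G)$ outward points.

Every other $x_i$ has a neighbour $x_j$ with $j>i$, and that neighbour is outward. Since $\deg_G+1\le I(G)$, we get $k\le I(G)^2$. Thus $I(V)\ge\sqrt k\ge c\lambda^{1/4}$. ∎

## 6. Approximation, and bounds in terms of Δ

### Arbitrary distances

Let $\operatorname{dist}:V\times V\to[0,\infty)$ vanish on the diagonal. Balls and radii at $x$ are defined using $\operatorname{dist}(x,\cdot)$. The inequality $\deg_G(x)+1\le I(G)$ still holds.

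We merge components by stars, as Klein and Ravi [11] do for node-weighted Steiner trees and Moscibroda and Wattenhofer [13] do for average interference. Radii are limited by an equal-mass rule, and the measure is updated by the standard method of exponential weights (see [14]).

Fix an integer $K\ge2$. Start with no edges and with weight $w(p)=1$ for every $p\in V$. While there are $m\ge2$ components, do the following.

1. Set $u=2Kw(V)/(m-1)$. Say that $x$ *reaches* $v$ if $w(B(x,\operatorname{dist}(x,v)))\le u$.
2. Find vertices $v,x_1,\dots,x_j$ in distinct components, with $1\le j\le K-1$, such that each $x_i$ reaches $v$ and
$$w\bigl(B(v,\max_i\operatorname{dist}(v,x_i))\bigr)\le ju.$$
Abort if there are none.
3. Add the edges $vx_i$. Let $a(p)\le K$ count how many of the $j+1$ balls of this star contain $p$. Multiply $w(p)$ by $1+a(p)/K$.

Step 2 takes polynomial time. Enumerate $v$, its radius and $j$, and count the other components that have a vertex in this ball reaching $v$. The weights are rationals with $O(n\log n)$ bits when $K\le n$.

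**The algorithm does not abort if $K\ge I(V)$.** Let $B_x^*$ be the ball of $x$ in an optimal graph $G^*$. Then
$$\sum_xw(B_x^*)\le Kw(V)=(m-1)u/2.\tag{8}$$
Contract the current components and choose a rooted spanning tree of the contracted $G^*$. Each non-root component $\Gamma$ supplies an edge $x_\Gamma v_\Gamma$ of $G^*$, with $x_\Gamma\in\Gamma$ and $v_\Gamma$ in its parent component.

The $m-1$ vertices $x_\Gamma$ are distinct. By (8), at least $(m-1)/2$ of them have $w(B^*_{x_\Gamma})\le u$, and hence reach $v_\Gamma$. Retain only these, and let $j_v$ count those with $v_\Gamma=v$. Again by (8),
$$\sum_vj_vu\ge(m-1)u/2\ge\sum_vw(B_v^*).$$
So some $v$ has $j_v\ge1$ and $w(B_v^*)\le j_vu$. Also $j_v\le\deg_{G^*}(v)\le K-1$. This gives the star required in step 2.

**The output has interference at most $5K\log n$.** The balls of a chosen star have total weight at most $2ju$. One iteration therefore multiplies $w(V)$ by at most
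$$1+\frac{4j}{m-1}\le\left(\frac m{m-j}\right)^4.$$
It also reduces the number of components from $m$ to $m-j$. The product telescopes, so at the end $w(V)\le n\cdot n^4$.

For $0\le a\le K$ we have $1+a/K\ge2^{a/K}$. Each final ball was a ball of one of the stars. Hence
$$I(p,G)\le\sum_{\text{iterations}}a(p)\le K\log w(p)\le5K\log n.$$
Run the algorithm for $K=2,\dots,n$ and return the best output. This proves the general part of Theorem 4.

### Replacing $n$ by $\Delta$

Now let $V\subset\mathbb R^d$ have at least two points, so that $\Delta\ge2$. Put $\eta=R_*/\Delta$ and $Y=\{\delta>\eta\}$. A *cluster* is a component of the graph joining points at distance at most $\eta$. Every cluster has at most $\Delta$ points. Otherwise, a connected subset of $\Delta+1$ points would lie within distance $\Delta\eta=R_*$ of one of its members.

We truncate long edges, in the spirit of [12]. Let $U$ be a cluster and $F$ a connected graph on $U$ or on $V$. Define a graph $F^U$ on $U$ as follows:

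* Keep the edges of $F$ inside $U$ that have length at most $\eta$.
* Join each $x\in U\setminus Y$ with $r_F(x)>\eta$ to a nearest point of $Y$. That point is within distance $\eta$, so it lies in $U$.
* Join all pairs in $Y\cap U$ at distance at most $3\eta$.

The last rule connects $Y\cap U$, since points at most $\eta$ apart have nearest $Y$-points at most $3\eta$ apart. From any $x\in U$, follow a path of $F$ towards $Y\cap U$. The path stays in $U$ until its first edge longer than $\eta$, and the vertex where that edge starts is in $Y$ or is joined to $Y$. Thus $F^U$ is connected.

In $F^U$, a point $x\notin Y$ has radius at most $\min(r_F(x),\eta)$. Points of $Y$ have radius at most $3\eta$, and by packing they contribute at most $C$ at any location. Taking $F$ optimal on $V$ shows that
$$I(U)\le I(V)+C.\tag{9}$$

Conversely, suppose we are given a connected graph $F_U$ on each cluster $U$. Take the union of the graphs $(F_U)^U$. A point outside $Y$ covers no vertex of another cluster, so the union has interference at most $\max_UI(F_U)+C$.

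It remains to connect $Y$. Join all pairs in $\{\delta>R_*\}$ at distance at most $3R_*$. This connects that set, because every point is within $R_*$ of it and all MST edges have length at most $R_*$. By packing, it adds $O(1)$ interference. Join each remaining $x\in Y$ to $\pi(x)\in Y$. By Lemma 5, this adds $O(\log\Delta)$. The resulting graph $G$ is connected and satisfies
$$I(G)\le\max_UI(F_U)+C\log\Delta.$$

Choosing $F_U$ by Proposition 6 gives $I(G)=O(\sqrt\Delta)$. Together with Proposition 8 for $s=1$, this proves Theorem 2.

Choosing $F_U$ by the algorithm above and using (9) gives
$$I(G)\le5(I(V)+C)\log\Delta+C\log\Delta=O(I(V)\log\Delta).$$
This completes the proof of Theorem 4. ∎
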